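\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcounter{soussec}[section]
\newcommand{\soussection}[1]{\par\medskip\noindent\stepcounter{soussec}%
{\bf \arabic{section}.\arabic{soussec}\ #1.}\hspace*{1em}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Symm}{\operatorname{Symm}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ad}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
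\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\vk}{{\vec k}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\tree}{{\bf T}}

\begin{document}

\title[The edge of the Ramanujan-Petersson bound]{The edge of the
Ramanujan-Petersson bound for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The communication networks of Jordan and Livn\'e owe their
expansion to the Ramanujan-Petersson bound for Hilbert modular
forms. We show that, at a fixed prime and level, this bound holds
with an explicit gap for all but a proportion $O(1/\min k_i)$ of
the eigenforms of multi-weight $(k_1,\dots,k_d)$. More generally,
no value of the Hecke eigenvalue is shared by a larger proportion
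of them. When only one weight varies, the number of exceptions and
all the multiplicities are bounded. We prove a similar statement
for towers of networks.
\end{abstract}

\maketitle

A finite $(q+1)$-regular graph is Ramanujan when its eigenvalues
other than $\pm(q+1)$ lie in $[-2\sqrt q,2\sqrt q]$. The examples
of Lubotzky, Phillips and Sarnak \cite{LPS} come from modular forms
over $\QQ$, and the cubical complexes of Jordan and Livn\'e
\cite{JL} from Hilbert modular forms. With the latter in view,
Livn\'e \cite[Theorem 0.1]{Liv} proved the Ramanujan-Petersson
bound
\begin{equation}
\label{RP}
 |\lambda_v(f)|\leq 2q^{(k-1)/2}.
\end{equation}
Here $f$ is a cuspidal eigenform over a totally real field $F$,
whose weights $k_1,\dots,k_d\geq2$ have the same parity,
$k=\max k_i$, and $v$ is a prime of norm $q$ whose residual
characteristic is prime to the level and to the discriminant of
$F$. Blasius \cite{Bla} extended the result to all finite places.

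The constant $2$ cannot be lowered for all forms at once. A finer
question is how often \eqref{RP} is an equality, that is, how often
the Hecke polynomial has a double root. Coleman and Edixhoven
\cite{CE} showed that over $\QQ$ this never happens in weight $2$,
and that Tate's conjecture excludes it in higher weight. Over other
fields it does happen. Chiriac \cite{Chi} studied the question for
a fixed form and varying $v$, and Saha \cite{Sah} along a Hida
family.

We fix $v$ and the level, and count. The trace formula bounds the
proportion of forms with a given eigenvalue, but it saves only
logarithmic factors; see Serre \cite{Ser} and Murty and Sinha
\cite{MS} over $\QQ$, and Lau, Li and Wang \cite{LLW} over totally
real fields. For $F=\QQ$ and the eigenvalue $0$, Calegari and
Sardari \cite{CS} obtained a finiteness theorem, using a
description of the local Galois representation which is special to
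$\QQ_p$. We obtain a power saving for every field, every prime not
dividing the level, and all eigenvalues simultaneously.

\begin{theorem}
\label{main}
Let $F$ be a totally real field of degree $d$, let $\fn$ be a
nonzero ideal of $\cO_F$, and let $v\nmid\fn$ be a prime of norm
$q$. Let $J$ be a nonempty subset of $\{1,\dots,d\}$, and fix the
weights $k_i$ for $i\notin J$. There is a constant $C$, depending
only on these data, with the following property. Let
$(k_1,\dots,k_d)$ be any multi-weight extending the fixed weights,
with all $k_i\geq2$ and of the same parity. Put
\[ k=\max_i k_i,\qquad
   \cE=\frac{\prod_{j\in J}k_j}{\min_{j\in J}k_j}. \]
Then, among the cuspidal newforms $f$ of this multi-weight and of
level dividing $\fn$,
\begin{enumerate}
\item all but at most $C\cE$ satisfy
\[ |\lambda_v(f)|\leq \bigl(2-e^{-k^2}\bigr)\,q^{(k-1)/2}; \]
\item no value of $|\lambda_v(f)|$ occurs more than $C\cE$ times.
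\end{enumerate}
\end{theorem}

For large even weights the number of forms has order
$k_1\cdots k_d$. In parallel weight $k$ there are thus
$O(k^{d-1})$ exceptions among about $k^d$ forms. If $J$ has one
element, in particular if $F=\QQ$, then $\cE=1$, and (2) is best
possible up to the constant. The exceptions in (1) cannot be
dispensed with in general (Section~\ref{secspec}).

The theorem falls short of two natural statements. We do not prove
that the number of exceptions is bounded when several weights grow,
nor that equality in \eqref{RP} is impossible when $F_v=\QQ_p$.
Also, our proof does not give an explicit value of $C$.

We work at an auxiliary prime $\ell$. The use of Noetherian
$\ell$-adic algebras to bound multiplicities goes back to Harris
\cite{Hs} and to Calegari and Emerton \cite{CEm} for growing level
(see also \cite{BLLS}), and to Marshall \cite{Mar} for growing
weight. The closest earlier work is that of Fu \cite{Fu} on Bianchi
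forms, which uses the completed enveloping algebras of Ardakov and
Wadsley \cite{AW}. For one fixed value of the eigenvalue, our two
rank estimates are essentially those of Harris and of Fu. What we
add is the uniformity in the eigenvalue, a short proof of the
estimate in the weight by means of differential operators, and the
application to \eqref{RP}.

Section~\ref{secnet} treats networks and contains the lemma which
gives the uniformity. Theorem~\ref{main} is proved in
Section~\ref{secHMF}, where we also fix the normalization of
$\lambda_v$. Section~\ref{secspec} discusses two examples.

\section{Towers of communication networks}
\label{secnet}

\soussection{The statement}
Let $B$ be a totally definite quaternion algebra over $F$, split at
the primes in $S=\{v_1,\dots,v_g\}$, where $g\geq1$. Let $\Lambda$
be a torsion-free $S$-arithmetic congruence subgroup of the group
of elements of norm $1$. It acts freely and cocompactly on the
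product $\tree$ of the trees of the $v_j$. Let $\fl\notin S$ be a
prime splitting $B$, with $F_\fl=\QQ_\ell$ and $\ell$ odd. Choose
the splitting so that $\Lambda\subset\SL_2(\ZZ_\ell)$. Let
$\Lambda_m$ be the kernel of reduction modulo $\ell^m$, and put
$Y_m=\Lambda_m\bs\tree$.

Fix a color $j$ and let $q$ be the norm of $v_j$. The edges of
$Y_m$ of direction $j$ form a $(q+1)$-regular graph. By
\cite[Theorem 3.1]{JL} (see also \cite[Theorem 1.1]{Liv}) and
\cite{Bla}, its eigenvalues other than $\pm(q+1)$ satisfy
$|\lambda|\leq2\sqrt q$.

\begin{theorem}
\label{net}
Let $n$ be the number of vertices of $Y_m$. There is a constant
$C$, independent of $m$, such that every eigenvalue of this graph
has multiplicity at most $Cn^{2/3}$, and all but at most $Cn^{2/3}$
of the $n$ eigenvalues satisfy
\[ |\lambda|\leq2\sqrt q-\exp(-n^{1/3}). \]
\end{theorem}

The proofs of Theorems \ref{main} and \ref{net} have the same two
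steps. An $\ell$-adic argument shows that a suitably normalized
multiplicity is very close to an integer. Equidistribution then
shows that this integer is $0$.

\soussection{Ranks in families}
Let $R$ be the $\ell$-adic completion of a polynomial ring over
$\ZZ_\ell$ in finitely many variables. It is Noetherian. A
{\em point} of $R$ is a $\ZZ_\ell$-algebra homomorphism
$x:R\to\cO_E$, with $E$ a finite extension of $\QQ_\ell$. Let $\fp$
be a prime ideal of $R$ with $\ell\notin\fp$. The Nullstellensatz
for affinoid algebras says that
\begin{equation}
\label{null}
 \text{for $r\notin\fp$ there is a point $x$ with $x(\fp)=0$ and
 $x(r)\neq0$.}
\end{equation}

Let $A$ be a left and right Noetherian $R$-algebra. We consider a
family $\cV$ of left $A$-modules. Each $V\in\cV$ is a finite
dimensional vector space over some $E$ as above, on which $A$ acts
$E$-linearly and $R$ acts through a point $x_V$. Each comes with a
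number $\eps(V)>0$. For an ideal $I$ of $R$, let $\cV(I)$ consist
of those $V$ with $x_V(I)=0$.

\begin{lemma}
\label{ranks}
Suppose that for every prime $\fp$ of $R$ not containing $\ell$
there is a homomorphism $\varphi_\fp$ from $A$ to a domain
{\rm (}not necessarily commutative\/{\rm )} such that
\begin{enumerate}
\item[(a)] $\Ker\varphi_\fp$ annihilates every $V\in\cV(\fp)$;
\item[(b)] if $\varphi_\fp(s)\neq0$, there are $r\in R-\fp$ and a
constant $b$ such that $\dim\Ker(s|V)\leq b\,\eps(V)$ for all
$V\in\cV(\fp)$ with $x_V(r)\neq0$.
\end{enumerate}
Then for every $n\times n$ matrix $M$ over $A$ there is a constant
$C$ such that, for all $V\in\cV$, the rank of $M$ on $V^n$ is
within $C\eps(V)$ of an integer multiple of $\dim V$.
\end{lemma}

\begin{proof}
Suppose not, and choose an ideal $\fp$ which is maximal among those
$I$ for which the conclusion fails on $\cV(I)$. If $rr'\in\fp$,
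then $\cV(\fp)$ is the union of $\cV(\fp+rR)$ and $\cV(\fp+r'R)$.
Hence $\fp$ is prime. It does not contain $\ell$, since $\cV(\fp)$
is not empty.

The ring $A'=\varphi_\fp(A)$ acts on the members of $\cV(\fp)$ by
(a). It is a left and right Noetherian domain, so it has a skew
field of fractions $Q$, in which denominators can be cleared on
either side. Let $\rho$ be the rank of $M$ over $Q$. Bring $M$ to
the form $\diag(1_\rho,0)$ by row and column operations over $Q$,
and clear denominators. We get matrices $P_1,P_2$ over $A'$,
invertible over $Q$, and a nonzero $s_0\in A'$ with
\[ P_1MP_2=s_0\diag(1_\rho,0). \]
Choose nonzero $s_1,s_2\in A'$ such that $s_iP_i^{-1}$ has entries
in $A'$. On $V^n$ we then have $\Ker P_i\subset\Ker(s_i|V)^n$. The
cokernel of $P_i$ has the same dimension as its kernel. Therefore
\[ |\rank(M|V^n)-\rho\dim V|\leq n\sum_{i=0}^2\dim\Ker(s_i|V). \]
Apply (b) to lifts of $s_0,s_1,s_2$, and let $r\notin\fp$ be the
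product of the three elements of $R$ so obtained. The conclusion
holds for those $V\in\cV(\fp)$ with $x_V(r)\neq0$. The others form
$\cV(\fp+rR)$, on which it holds by the maximality of $\fp$. This
is a contradiction.
\end{proof}

\soussection{Proof of Theorem \ref{net}}
Let $G_m$ be the principal congruence subgroup of level $\ell^m$ in
$\SL_2(\ZZ_\ell)$. By strong approximation we can fix $m_0\geq1$
such that $\Lambda_{m_0}$ is dense in $G=G_{m_0}$. It suffices to
treat $m\geq m_0$. Put $h=\ell^{m-m_0}$. Then $Y_m\to Y_{m_0}$ is a
Galois covering with group $G/G_m$ of order $h^3$. Thus $n=n_0h^3$,
and the adjacency operator is the action on $\ZZ[G/G_m]^{n_0}$ of a
matrix $M_0$ over $\ZZ[G]$ which is independent of $m$.

The group $G$ is uniform of dimension $3$, and we recall the
structure of its completed group ring \cite[Chapter 7]{DDMS}. Let
$g_1,g_2,g_3$ be topological generators and put $u_i=g_i-1$. The
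ordered monomials $u^\alpha$, $\alpha\in\NN^3$, are a topological
basis of $\ZZ_\ell[[G]]$. For a finite field $\FF$ of
characteristic $\ell$, the graded ring of $\FF[[G]]$ for the
augmentation filtration is the polynomial ring $\FF[y_1,y_2,y_3]$
on the symbols of the $u_i$. In particular $\cO_E[[G]]$ is a
domain.

Take $R=\ZZ_\ell\langle X\rangle$ and $A=R[[G]]$, the ring of all
series $\sum c_\alpha u^\alpha$ with $c_\alpha\in R$. The ring
$A/\ell A$ is complete for the augmentation filtration, with graded
ring $\FF_\ell[X,y_1,y_2,y_3]$, and $A$ is $\ell$-adically
complete. Hence $A$ is left and right Noetherian. Let $\cV$ consist
of the modules $E[G/G_m]$, with $X$ acting by any
$\lambda\in\cO_E$, and put $\eps(V)=h^2$.

Let $\varphi_\fp$ be the map to $(R/\fp)[[G]]$. This ring is a
domain. Indeed, given two nonzero series, apply \eqref{null} to the
product of a nonzero coefficient of each; both series then have
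nonzero image in some $\cO_E[[G]]$. Condition (a) is clear.

For (b), let $s$ be a nonzero series over $R/\fp$. The ideal
generated by its coefficients is already generated by the
$c_\alpha$ with $|\alpha|\leq b$, for some $b$. Let $r$ lift a
nonzero coefficient, and suppose $x_V(r)\neq0$. Specialize $s$ at
$x_V$, divide by a coefficient of largest absolute value, and
reduce to the residue field $\FF$ of $E$. We obtain
$\bar s\in\FF[[G]]$, whose symbol $\sigma$ is nonzero of degree at
most $b$. Since $u_i^h=g_i^h-1$ vanishes in $\FF[G/G_m]$,
\begin{align*}
 \dim\Ker(s|V)&\leq\dim\FF[G/G_m]/\bar s\,\FF[G/G_m]\\
 &\leq\dim\FF[y_1,y_2,y_3]/(y_1^h,y_2^h,y_3^h,\sigma)\leq bh^2.
\end{align*}
For the last step, count the monomials with exponents $<h$ which
are not divisible by the leading monomial of $\sigma$.

Apply Lemma~\ref{ranks} to $M_0-X$. The eigenvalues of the graph
are algebraic integers, so each multiplicity is within $Ch^2$ of a
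multiple of $h^3$. On the other hand $\bigcap\Lambda_m=1$, so the
girth tends to infinity with $m$. Counting closed walks, we see
that the distribution of the eigenvalues tends to Kesten's spectral
measure $\mu_q$ of the $(q+1)$-regular tree \cite{Kes}. This
measure has no atoms, so the largest multiplicity is $o(h^3)$. For
large $m$ the multiple of $h^3$ is therefore $0$, whatever the
eigenvalue. This proves the first assertion.

In particular the eigenvalues $\pm2\sqrt q$ and $\pm(q+1)$ occur
$O(n^{2/3})$ times. Let $\nu$ be the number of eigenvalues with
$0<2\sqrt q-|\lambda|<\exp(-n^{1/3})$. The product of the nonzero
numbers $|4q-\lambda^2|$ is a positive integer, and it is at most
$(q+1)^{2n}\exp(-\nu n^{1/3})$. Hence
$\nu\leq2n^{2/3}\log(q+1)$. \qed

\section{Hilbert modular forms}
\label{secHMF}

\soussection{Normalizations}
Let $\vk=(k_1,\dots,k_d)$ with all $k_i\geq2$. Parity will play no
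role before the last subsection. Let $\cA_\vk$ be the finite set of
unitary cuspidal automorphic representations $\pi$ of
$\GL_2(\Ad_F)$ of conductor dividing $\fn$, whose component at the
$i$th real place is the discrete series of weight $k_i$, trivial on
the positive scalars. Let $a_v,b_v$ be the Satake parameters of
$\pi_v$, and put
\[ t(\pi)=|a_v+b_v|. \]
When the $k_i$ have the same parity, the newforms $f$ of
Theorem~\ref{main} correspond to the $\pi\in\cA_\vk$, and
$|\lambda_v(f)|=t(\pi)\,q^{(k-1)/2}$.

Let $\varpi$ be a uniformizer at $v$, and let $T$ be the Hecke
operator of the double coset
$\SL_2(\cO_v)\diag(\varpi,\varpi^{-1})\SL_2(\cO_v)$. On the tree it
is the sum over the vertices at distance $2$. Its eigenvalue on the
spherical vector of the unitary representation $\pi_v$ is
\begin{equation}
\label{theta}
 \theta(\pi)=q\,\frac{(a_v+b_v)^2}{a_vb_v}-q-1=q\,t(\pi)^2-q-1.
\end{equation}
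Equality in \eqref{RP} means that $\theta(\pi)=3q-1$.

\soussection{Passage to cohomology}
Fix an odd prime $\ell$, prime to $v$ and totally split in $F$. Let
$U\subset\GL_2(\Ad_{F,{\rm f}})$ be the principal congruence
subgroup of level $\fn\ell$. Choose finitely many
$g_\iota\in\GL_2(\Ad_{F,{\rm f}})$, trivial at $v$ and above
$\ell$, whose determinants represent the narrow ray classes modulo
$\fn\ell$. With $Z_\infty^+$ denoting the positive scalars at
infinity, we have
\[ \GL_2(\Ad_F)=\bigcup_\iota
   \GL_2(F)\,Z_\infty^+\,\SL_2(\Ad_F)\,g_\iota U. \]
Put $K_\iota=\SL_2(\Ad_{F,{\rm f}})\cap g_\iota Ug_\iota^{-1}$, and
let $S_\vk(K_\iota)$ be the space of holomorphic cusp forms of
weight $\vk$ and level $K_\iota$ on $\SL_2(\Ad_F)$. The holomorphic
newvectors of the $\pi\in\cA_\vk$ are linearly independent. The map
$\phi\mapsto(\phi(\,\cdot\,g_\iota))_\iota$ embeds their span in
$\bigoplus_\iota S_\vk(K_\iota)$, and it commutes with $T$. So the
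number of $\pi$ with $\theta(\pi)$ in a given set is at most the
number of eigenvalues of $T$ on this direct sum which lie in that
set. From now on we fix one of the groups $K_\iota$ and write it as
$K=\SL_2(\cO_v)\times K^v$.

Put
\[ \Gamma=\SL_2(F)\cap K,\qquad
   \Lambda=\SL_2(F)\cap\bigl(\SL_2(F_v)\times K^v\bigr). \]
These groups are torsion-free, since their elements are congruent
to $1$ modulo $\ell$. Through the $d$ embeddings of $F$ they act on
\[ V_\vk=\bigotimes_{i=1}^d\Symm^{k_i-2}\CC^2. \]
Let $H^*_!(\Gamma,V_\vk)$ be the image of the compactly supported
cohomology in $H^*(\Gamma,V_\vk)$. We need the following two known
facts.

\begin{proposition}
\label{known}
Suppose that $\vk\neq(2,\dots,2)$.

\noindent{\rm 1.}\ $H^*_!(\Gamma,V_\vk)$ is the cuspidal
cohomology. It is concentrated in degree $d$, and it contains
$S_\vk(K)$ as a Hecke submodule. The operator $T$ is self-adjoint
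on it, of norm at most $q^2+q$. Its codimension in
$H^*(\Gamma,V_\vk)$ is bounded independently of $\vk$.

\noindent{\rm 2.}\ There is a constant $c=c(\Gamma)>0$ such that
for each $n\geq0$
\[ \Tr\bigl(T^n|H^d_!(\Gamma,V_\vk)\bigr)=
   c\dim V_\vk\int(x^2-q-1)^n\,d\mu_q(x)+O_n(1), \]
uniformly in $\vk$.
\end{proposition}

\begin{proof}
Part 1 is the Eichler-Shimura isomorphism in Harder's form
\cite{Har}. The residual spectrum does not contribute, because
$V_\vk$ is nontrivial. The quotient $H^*/H^*_!$ embeds in the
cohomology of the Borel-Serre boundary. At each cusp the cohomology
of the unipotent radical with coefficients in $V_\vk$ has dimension
$2^d$, so that the cusp contributes at most $2^{2d-1}$.

Part 2 is a case of Arthur's formula for $L^2$-Lefschetz numbers
\cite[Theorem 6.1]{Art}; for $F=\QQ$ it is the Eichler-Selberg
formula. This expresses the trace as a finite linear combination of
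the numbers $\Tr(\gamma|V_\vk)$, with $\gamma$ central or elliptic
at all real places. The classes $\gamma$ and the coefficients do
not depend on $\vk$. When $F=\QQ$ there are also terms from the
split torus, which are bounded. A noncentral $\gamma$ with rotation
angles $\vartheta_i$ has
$|\Tr(\gamma|V_\vk)|\leq\prod_i|\sin\vartheta_i|^{-1}$. The element
$-1$ does not occur, as it is not in $K^v$. The coefficient of the
identity is a positive volume times the value at $1$ of the
function $T^n$, and this value is the integral in the statement.
\end{proof}

For $\theta\in\CC$ put
\[ m(\theta,\vk)=\sum_i\dim\Ker\bigl(T-\theta\,|\,
   H^i(\Gamma,V_\vk)\bigr). \]
By part 2, as $\dim V_\vk\to\infty$ the distribution of the
eigenvalues of $T$ on $H^d_!$ tends to the image of $\mu_q$ under
$x\mapsto x^2-q-1$. This measure has no atoms. Together with
part~1, this gives
\begin{equation}
\label{weak}
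 \sup_\theta m(\theta,\vk)=o(\dim V_\vk)
 \qquad\text{as }\dim V_\vk\to\infty.
\end{equation}

Next we express $m(\theta,\vk)$ as a rank.

\begin{lemma}
\label{cone}
There are an integer $n$ and a $2n\times2n$ matrix $D(X)$ over
$\ZZ[X][\Lambda]$ such that for all $\theta$ and $\vk$
\[ m(\theta,\vk)=n\dim V_\vk-
   \rank\bigl(D(\theta)\,|\,V_\vk^{2n}\bigr). \]
\end{lemma}

\begin{proof}
Strong approximation gives
$\Lambda/\Gamma=\SL_2(F_v)/\SL_2(\cO_v)$. So $T$ is an endomorphism
of the $\Lambda$-module $\ZZ[\Lambda/\Gamma]$, and it induces the
Hecke operator on
\[ H^*(\Gamma,V_\vk)=
   \Ext^*_{\ZZ[\Lambda]}(\ZZ[\Lambda/\Gamma],V_\vk). \]
By \cite{BS} the trivial $\Gamma$-module $\ZZ$ has a finite
resolution by free modules of finite rank. Let $n$ be the sum of
the ranks. Induce this resolution to $\Lambda$, and lift $T$ to a
chain map $\tilde T$. The differential and $\tilde T$ then act on
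the total space of cochains $V_\vk^n$ by matrices over
$\ZZ[\Lambda]$ which do not depend on $\vk$.

Let $D(X)$ be the differential of the mapping cone of $\tilde T-X$.
At $X=\theta$ the cohomology of the cone has total dimension
$2n\dim V_\vk-2\rank D(\theta)$. By the long exact sequence, this
is also the sum of the dimensions of the kernel and the cokernel of
$T-\theta$ on $H^*(\Gamma,V_\vk)$, namely $2m(\theta,\vk)$.
\end{proof}

\soussection{Differential operators}
An element of $\SL_2(\ZZ_\ell)$ close to $1$ acts on polynomials as
a differential operator of infinite order. We shall see that, for
the purpose of counting solutions, such operators behave like
operators of finite order.

Fix an integer $e\geq1$. For an $\ell$-adically complete ring $O$,
let $\cW_O$ be the $\ell$-adic completion of the Weyl algebra over
$O$ on $z_1,\dots,z_e$ and $\partial_1,\dots,\partial_e$. Its
elements are the series
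\[ \sum_{\alpha,\beta\in\NN^e}c_{\alpha\beta}\,z^\alpha
   \partial^\beta,\qquad c_{\alpha\beta}\in O,\quad
   c_{\alpha\beta}\to0. \]
The ring $\cW_{\cO_E}$ acts on the Tate algebra
$E\langle z_1,\dots,z_e\rangle$. It is a domain, because its
reduction modulo the maximal ideal of $\cO_E$ is a Weyl algebra
over a field.

\begin{lemma}
\label{ode}
Suppose that the reduction of $s\in\cW_{\cO_E}$ is nonzero and has
order at most $b$ in the $\partial_i$. Let $n_1,\dots,n_e\geq1$.
Then the polynomials $f$ with $\deg_{z_i}f<n_i$ for all $i$ and
with $sf=0$ form a space of dimension at most
$b\,n_1\cdots n_e/\min n_i$.
\end{lemma}

\begin{proof}
Write $s=\sum s_\beta(z)\partial^\beta$. Order $\NN^e$ by total
degree and then lexicographically. Let $\mu$ be the largest index
for which $s_\mu$ has nonzero reduction, so that $|\mu|\leq b$.
After enlarging $E$ we can find $w\in\cO_E^e$ for which $s_\mu(w)$
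is a unit.

We claim that a polynomial solution $f$ is determined by the
numbers $(\partial^\alpha f)(w)$ with $\alpha\notin\mu+\NN^e$.
Suppose that these all vanish and that $f\neq0$. Scale $f$ so that
all the numbers $(\partial^\alpha f)(w)$ are integral and at least
one is a unit. The least index at which a unit occurs has the form
$\mu+\beta$. Write
$\partial^\beta s=\sum s'_\alpha(z)\partial^\alpha$. By the Leibniz
rule, $s'_\alpha$ reduces to $0$ for $\alpha>\mu+\beta$, and
$s'_{\mu+\beta}$ has the same reduction as $s_\mu$. Hence, modulo
the maximal ideal,
\[ 0=(\partial^\beta sf)(w)\equiv
   s_\mu(w)\,(\partial^{\mu+\beta}f)(w). \]
The right side is a unit. This contradiction proves the claim.

Only the indices with $\alpha_i<n_i$ for all $i$ matter. At most
$\sum_i\mu_i\prod_{j\neq i}n_j$ of them lie outside $\mu+\NN^e$,
and the lemma follows.
\end{proof}

Let $G_1$ be the principal congruence subgroup of level $\ell$ in
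$\SL_2(\ZZ_\ell)$, as before.

\begin{proposition}
\label{weightrank}
Let $M(X)$ be an $n\times n$ matrix over $\ZZ_\ell[X][G_1^e]$.
There is a constant $C$ with the following property. Let $E$ be any
finite extension of $\QQ_\ell$, let $\theta\in\cO_E$, and let
$V=\bigotimes_{i=1}^e\Symm^{k_i-2}E^2$ with $k_i\geq2$. Then the
rank of $M(\theta)$ on $V^n$ is within $Ck_1\cdots k_e/\min k_i$ of
an integer multiple of $\dim V$.
\end{proposition}

\begin{proof}
We treat the eigenvalue and the weights as parameters. Put
\[ R=\ZZ_\ell\langle X,\kappa_1,\dots,\kappa_e\rangle, \]
and let $A$ be the $\ell$-adic completion of the enveloping algebra
of $\mathfrak{sl}_2(R)^e$ over $R$. By the Poincar\'e-Birkhoff-Witt
theorem $A/\ell A$ is left and right Noetherian, and hence so is
$A$. The operators
\[ -z_i^2\partial_i+\kappa_iz_i,\qquad
   2z_i\partial_i-\kappa_i,\qquad \partial_i \]
form an $\mathfrak{sl}_2$-triple for each $i$. They define a
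homomorphism $A\to\cW_R$.

At the point $X=\theta$, $\kappa_i=k_i-2$, these operators preserve
the space of polynomials with $\deg_{z_i}\leq k_i-2$ for all $i$,
and they identify it with $V$. This space is closed in the Tate
algebra, so all of $A$ preserves it. Let $\cV$ be the family of
$A$-modules so obtained, with $\eps(V)=k_1\cdots k_e/\min k_i$.

Since $\ell$ is odd, every $\gamma\in G_1^e$ equals $\exp(\ell\xi)$
for some $\xi\in\mathfrak{sl}_2(\ZZ_\ell)^e$, and the series
$\sum\ell^j\xi^j/j!$ converges in $A$. Its sum acts on every $V$ as
$\gamma$ does. We may therefore replace $M(X)$ by a matrix over
$A$, and it remains to check the hypotheses of Lemma~\ref{ranks}.

Let $\varphi_\fp$ be the map $A\to\cW_{R/\fp}$. The target is a
domain, since by \eqref{null} any two nonzero elements have nonzero
images in some $\cW_{\cO_E}$. Condition (a) holds by the
construction of $\cV$.

For (b), let $s\in\cW_{R/\fp}$ be nonzero, and let $I\subset R/\fp$
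be the ideal generated by its coefficients. By the Artin-Rees
lemma, $I\cap\ell^j(R/\fp)\subset\ell I$ for some $j$. The
coefficients tend to $0$, so there is $b$ such that
$c_{\alpha\beta}\in\ell I$ whenever $|\beta|>b$. Let $r$ lift a
nonzero coefficient, and let $V\in\cV(\fp)$ satisfy $x_V(r)\neq0$.
Divide the specialization of $s$ at $x_V$ by a generator of the
ideal $x_V(I)\cO_E$. The result lies in $\cW_{\cO_E}$, and its
reduction is nonzero and of order at most $b$. Lemma~\ref{ode},
with $n_i=k_i-1$, gives $\dim\Ker(s|V)\leq b\,\eps(V)$.
\end{proof}

\soussection{Multiplicities}
Let $J$ and $\cE$ be as in Theorem~\ref{main}. Implied constants
may depend on $F$, $\fn$, $v$ and the $k_i$ with $i\notin J$.

\begin{theorem}
\label{mult}
We have $m(\theta,\vk)=O(\cE)$, uniformly in $\theta\in\CC$ and in
the weights $k_j\geq2$, $j\in J$. Consequently no value of $t(\pi)$
occurs more than $O(\cE)$ times on $\cA_\vk$. No parity condition
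on the weights is needed.
\end{theorem}

\begin{proof}
Identify $\CC$ with an algebraic closure of $\QQ_\ell$. As $\ell$
is totally split, the $d$ embeddings of $F$ take their values in
$\QQ_\ell$, and each maps $\Lambda$ into $G_1$. In particular
$\Lambda$ preserves a $\ZZ_\ell$-structure on $V_\vk$. The
eigenvalues of $T$ are therefore $\ell$-adic integers, and we may
assume that $\theta\in\cO_E$ for some $E$.

Write $V_\vk=V_J\otimes V'$, where $V_J$ is the product of the
factors indexed by $J$, and $V'$ is fixed. After the choice of an
integral basis of $V'$, the matrix $D(X)$ of Lemma~\ref{cone}
becomes a fixed matrix over $\ZZ_\ell[X][G_1^J]$, acting on a power
of $V_J$. By that lemma and Proposition~\ref{weightrank}, there is
an integer $\rho=\rho(\theta,\vk)$ with
\[ |m(\theta,\vk)-\rho\dim V_J|\leq C\cE. \]
Choose $k_0$ so large that, for $\min_{j\in J}k_j\geq k_0$, both
$C\cE$ and $\sup_\theta m(\theta,\vk)$ are less than
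$\frac12\dim V_J$. This is possible by \eqref{weak}. For these
weights $\rho=0$, and so $m(\theta,\vk)\leq C\cE$. For the
remaining weights $\dim V_J\leq k_0\cE$, and the trivial bound
$m(\theta,\vk)\leq n\dim V_\vk$ suffices. The assertion about
$t(\pi)$ follows from \eqref{theta} and
Proposition~\ref{known}.
\end{proof}

\soussection{The sharpened Ramanujan-Petersson bound}
Part (2) of Theorem~\ref{main} is contained in Theorem~\ref{mult}.
We now prove part (1). The $k_i$ have the same parity, so
\cite[Theorem 1]{Bla} gives $t(\pi)\leq2$ for all $\pi\in\cA_\vk$.
By Theorem~\ref{mult}, equality holds $O(\cE)$ times. If
$2-e^{-k^2}<t(\pi)<2$, then by \eqref{theta} the eigenvalue
$\theta=\theta(\pi)$ satisfies
\begin{equation}
\label{near}
 0<3q-1-\theta<4q\,e^{-k^2}.
\end{equation}
It remains to count such eigenvalues, and we may assume that
$\vk\neq(2,\dots,2)$.

Let $H$ be the sum of the spaces $H^d_!(\Gamma,V_{\vk'})$ over all
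permutations $\vk'$ of $\vk$. Then $\dim H=O(\dim V_\vk)$. An
automorphism of $\CC$ permutes the embeddings of $F$. It therefore
permutes these spaces semilinearly, and it commutes with $T$. So
the characteristic polynomial of $T$ on $H$ has rational
coefficients.

Let $p$ be the residual characteristic of $v$. The group $K$
stabilizes an $\cO_F$-lattice $L\subset F^2$ with $L_v=\cO_v^2$.
The operator $T$ is given by a double coset $\Gamma\delta\Gamma$
with $\delta\in\Lambda$ and $p\delta L\subset L$. Hence $p^{dk}T$
preserves the image of the cohomology with coefficients in the
lattice defined by $L$, and its eigenvalues are algebraic integers.

It follows that the product of the numbers $p^{dk}(3q-1-\theta)$,
taken over the eigenvalues $\theta\neq3q-1$ of $T$ on $H$, is a
nonzero rational integer. Every eigenvalue satisfies
$|3q-1-\theta|\leq q^2+4q$. If $\nu$ of them satisfy \eqref{near},
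we get
\[ 1\leq\bigl(p^{dk}(q^2+4q)\bigr)^{\dim H}\,e^{-\nu k^2}. \]
Thus $\nu=O(\dim V_\vk/k)=O(\cE)$. This completes the proof of
Theorem~\ref{main}. \qed

\section{Special cases}
\label{secspec}

\noindent{\bf A.}\ Let $F=\QQ$, and fix $N$ and a prime $p\nmid N$.
Theorem~\ref{main} says that the number of newforms of weight $k$
and level dividing $N$ which share a value of $|\lambda_p|$ is
bounded, independently of that value and of $k$. Hence, for large
even $k$, the number of distinct eigenvalues of $T_p$ is at least a
constant times $k$.

This improves on \eqref{RP} when one sums over the forms. Put
\[ \sigma_k(n)=\sum_{\pi\in\cA_k}\bigl(a_p(\pi)^n+b_p(\pi)^n\bigr), \]
with $a_p,b_p$ the unitary Satake parameters. The bound \eqref{RP}
gives $\sigma_k(n)=O(k)$. We claim that there is square-root
cancellation in the mean:
\[ \lim_{M\to\infty}\frac1M\sum_{n=1}^M|\sigma_k(n)|^2=O(k). \]
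Indeed, the $O(k)$ Satake parameters lie on the unit circle, so the
limit is the sum of the squares of their multiplicities. The
product $a_pb_p$ is a value of a Dirichlet character modulo $N$.
One parameter thus determines $t(\pi)$ up to a bounded number of
choices, and the multiplicities are bounded by Theorem~\ref{mult}.

\medskip
\noindent{\bf B.}\ Let $F=\QQ(\sqrt5)$, the field of the second
example in \cite{Liv}. At a fixed prime and level, equality in
\eqref{RP} holds for $O(\max(k_1,k_2))$ forms of weight
$(k_1,k_2)$. If $k_2$ is fixed, it holds for a bounded number of
forms in each weight.

The following familiar construction shows that exceptions occur in
infinitely many weights. Let $p\equiv3$ or $7\pmod{20}$, so that
$p$ is inert both in $F$ and in $\QQ(i)$, and let $v=p\cO_F$. Let
$k\geq5$ be congruent to $1$ modulo $4$. The Hecke character
$(\alpha)\mapsto\alpha^{k-1}$ of $\QQ(i)$ gives a newform over
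$\QQ$ of weight $k$ and level $4$, whose Satake parameters at $p$
have the form $a,-a$. Its base change to $F$ is cuspidal, of weight
$(k,k)$ and level $4\cO_F$. The Satake parameters of the base
change at $v$ are $a^2,a^2$, so \eqref{RP} is an equality for it.

\end{document}
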